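# On the statistics of bursts at the onset of square-wave bursting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the distributions of the number of spikes and of the interspike intervals at the transition from chaotic spiking to bursting in three-dimensional models of square-wave bursters. The results are proved for the differential equations, and neither a one-dimensional reduction nor mixing is assumed. At the transition, the rescaled Poincaré map converges to one map, the same for all models in the class. The number of spikes is asymptotically exponential, with a rate given by an explicit series of square roots. We find the exact scale of the distance from criticality down to which this law holds for all small ratios of the time scales. For most ratios it holds at every polynomial scale. The coefficient in the inverse square root law is not uniformly bounded as the transition is approached.

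---

Many models of excitable cells pass from tonic spiking to bursting through a narrow region of chaotic firing [2, 13]. For square-wave bursters, Terman [13] proved that the return map acquires shift dynamics in this region. Medvedev [10] considered what a typical trajectory does there. He used the one-dimensional reduction of [9] and assumed that the reduced map has a mixing absolutely continuous invariant measure at the critical value $\gamma^c$ of the control parameter. A formal argument, supported by numerics, then gave a geometric distribution of the number of spikes, with mean $O((\gamma-\gamma^c)^{-1/2})$, and a square root correction to the mean interspike interval.

The exponent $1/2$ is that of a crisis of a one-dimensional map. For planar maps, other exponents were predicted by Grebogi, Ott and Yorke [4]. Kacperski and Hołyst [6] explained deviations from a power law by modelling the attractor as a family of parabolic segments. Rigorous escape rates are known for small holes in expanding and unimodal interval maps [3, 7], and rigorous burst statistics are known for bursting driven by noise [5]. For Hénon-like maps near the first bifurcation, Takahasi [12] proved that almost all orbits escape for most parameters. We know of no proof of a law for the length of deterministic bursts in a square-wave burster. In this Letter we prove such a law, with its constants, and determine its range of validity.

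We consider $C^\infty$ systems
$$
\dot V=f(V,w),\qquad \dot w=\alpha\, g(V,w,\gamma),\qquad V\in\mathbb R^2,\quad 0<\alpha\ll1. \tag{1}
$$
The model in [10] takes this form when $\gamma w$ is used as the slow variable. We make two assumptions.

**(H1)** At $w=0$ the fast subsystem has a saddle $p$ with eigenvalues $\lambda>0$ and $-\nu\lambda$, $\nu>1$, and a homoclinic solution $\Gamma(t)$. The loop splits with nonzero speed in $w$ and gives rise to stable cycles for $w<0$.

**(H2)** The functions
$$
b(\gamma)=-g(p,0,\gamma),\qquad A(\gamma)=\int_{-\infty}^{\infty}\big(g(\Gamma(t),0,\gamma)+b(\gamma)\big)\,dt
$$
satisfy $b(\gamma_0)=0$, $b'(\gamma_0)<0$ and $A(\gamma_0)>0$ for some $\gamma_0$.

Thus a spike increases $w$, while for $\gamma<\gamma_0$ a pause near the saddle decreases it. As $w\uparrow0$, the cycles have period $\lambda^{-1}\log(w_*/|w|)+o(1)$ and multiplier $\sim\nu m_*|w|^{\nu-1}$, for some constants $w_*,m_*>0$. Put
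$$
L=\log\frac1\alpha,\qquad \sigma=\frac{\alpha b}{\lambda},\qquad \eta=m_*\sigma^{\nu-1},\qquad a=\frac{\lambda A}{b}-\log\frac{w_*}{\sigma}.
$$
The range $0\le a\le2$ corresponds to an interval of $\gamma$ just below $\gamma_0$. On it, $b\sim\lambda A/L$ and $\partial_\gamma a\sim |b'|L^2/(\lambda A)$. We use $(a,L)$ as parameters. The derivatives of $\gamma$, $1/b$ and $\log\sigma$ with respect to them are bounded. Below, $C$ and $\delta$ denote large and small positive constants that may change from line to line.

We begin by computing the Poincaré map. A spike is a crossing of a section transverse to $\Gamma$.

**Lemma 1.** *The section has coordinates $(x,y)$ such that, for $e^{-2L^2}\le x\le3L^2$ and $|y|\le1$, the return map $(x_1,y_1)=\Phi(x,y)$ and the return time $T$ satisfy*
$$
x_1=x-\log x-a-y+R_1,\qquad y_1=\eta x^\nu e^{R_2},\qquad \lambda T=\frac{\lambda A}{b}-a-\log x+R_3. \tag{2}
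$$
*The $R_i$ and their derivatives of order at most six in $(\log x,y,a,L)$ are $O(\alpha^\delta)$.*

*Proof.* Adjoin $\dot\alpha=\dot\gamma=0$ and straighten the center-stable and center-unstable manifolds of $p$. This gives coordinates of any prescribed finite smoothness, independent of $\gamma$ when $\alpha=0$, in which
$$
\dot\xi=\Lambda\xi,\qquad\dot\zeta=-\Sigma\zeta,\qquad\dot w=\alpha g .
$$
They are valid in a small box, which we scale to $|\xi|,|\zeta|\le1$. The functions $\Lambda,\Sigma$ are close to $\lambda,\nu\lambda$. The loop leaves the box through $\xi=1$ and enters it through $\zeta=1$. A trajectory leaving at $(1,\zeta,w)$ enters with
$$
\xi_0=\kappa_1\zeta-\kappa_0w+\kappa_2(\gamma)\alpha+O(\zeta^2+w^2+\alpha^2).
$$
Here $\kappa_0>0$ by (H1), and $\kappa_1>0$ because the fast subsystem is planar. On the section $\xi=1$, set $x=\xi_0/(\kappa_0\sigma)$ and $y=\kappa_1\zeta/(\kappa_0\sigma)$.

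The passage through the box takes a time $\tau\in[L/C,CL^2]$. During it, $w=O(\alpha L^2)$, $\zeta\le e^{-t/C}$ and $\xi\le e^{-(\tau-t)/C}$. On the first half of the passage, $\xi,w,\alpha=O(\alpha^\delta)$. Gronwall's inequality for $\log\zeta$ then shows that the trajectory is $O(\alpha^\delta)$-close to the incoming arc of $\Gamma$. In reversed time, the second half is equally close to the outgoing arc. Hence, for smooth $\phi(\xi,\zeta,w,\alpha)$,
$$
\int_0^\tau\phi\,dt=\phi(0)\tau+I(\phi)+O(\alpha^\delta),
$$
where $I(\phi)$ is the integral of $\phi-\phi(0)$ over these two arcs. Take $\phi=\Lambda,\Sigma,g$ and add the passage outside the box. With positive constants $C_1,C_2$, we obtain
$$
\lambda T=\log\frac{C_1}{\xi_0}+O(\alpha^\delta),\quad \zeta_1=C_2\xi_0^\nu\big(1+O(\alpha^\delta)\big),\quad w_1-w=\alpha\big(A-bT+O(\alpha^\delta)\big).
$$
The same computation at $\alpha=0$ gives $w_*=C_1/\kappa_0$ and $m_*=\kappa_1C_2\kappa_0^{\nu-1}$. Since
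$$
(x_1-y_1)-(x-y)=-(w_1-w)/\sigma+O(\alpha^\delta),
$$
we get (2) with $R_i=O(\alpha^\delta)$.

To estimate derivatives, use the variables $(\log\xi,\log\zeta,w/\alpha)$. All derivatives of positive order of the vector field in these variables are $O(\xi+\zeta+\alpha)$, and this function has a bounded integral over the passage. The derivatives in $(a,L)$ are bounded. The variational equations therefore give a bound $L^C$ for the derivatives of the flow up to any fixed order. The exit is transversal, so the same bound holds for the derivatives of the $R_i$. Interpolating between this bound in $C^7$ and the bound in $C^0$, on unit cubes, completes the proof. ∎

At $a=1$, the limit of (2) is the unimodal map
$$
F(x)=x-1-\log x,\qquad x>0 .
$$
Its critical point is $1$, and both branches map onto $(0,\infty)$. In the variable $Z=e^{-x}$ it is the Gompertz map $Z\mapsto-eZ\log Z$.

We use the following theorem of Rychlik [11]. Suppose that an interval map has at most countably many monotone branches. Suppose that the reciprocal of its absolute derivative has supremum less than one and finite total variation, counting the jumps to zero at the ends of the branches. Then its transfer operator $\mathcal P$ is quasi-compact on functions of bounded variation. If all branches are onto, every interval covers the whole space under some iterate. In that case the invariant density is unique and mixing, and $\mathcal P^n$ converges exponentially to the projection onto it.

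Introduce the coordinate $\theta\in[0,\pi]$ by $d\theta=dx/\sqrt{e^x-1}$. The absolute derivative $\Theta$ of $F$ in this coordinate satisfies
$$
\Theta(x)^{-2}=\frac{x\,(e^{x-1}-x)}{(x-1)^2(e^x-1)}=\frac{\int_0^1(1-t)e^{-t}\,e^{tx}\,dt}{\int_0^1e^{tx}\,dt}.
$$
This is the average of a decreasing function of $t$ with weight $e^{tx}$. It therefore decreases in $x$, starting from the value $1/e$. Thus
$$
\Theta\ge\sqrt e,\qquad \Theta(x)^2\sim ex\quad(x\to\infty). \tag{3}
$$
By Rychlik's theorem, $F$ has a mixing invariant probability $\mu=h\,dx$. Its density in $\theta$ is continuous on $[0,\pi]$, being the uniform limit of $\mathcal P^n(1/\pi)$. A zero of this density would propagate to a dense set of preimages, so it is positive. The hypothesis of [10] therefore holds in the singular limit.

Let $z_0=1$, and let $\bar z_j<1<z_j$ be the two preimages of $z_{j-1}$. Define
$$
p_j=\frac{h(\bar z_j)}{|(F^j)'(\bar z_j)|},\qquad d_j=(z_j^\nu-\bar z_j^\nu)\prod_{i=1}^{j-1}\frac{\nu z_i^\nu}{z_i-1}.
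$$
The $p_j$ do not depend on the model. Invariance of $\mu$, (3), and $\log z_i\sim\log i$ give
$$
\sum_{j\ge1}p_j=h(1),\qquad \sum_{j>n}p_j=\frac{h(z_n)}{(F^n)'(z_n)}\asymp\prod_{i=1}^n\Theta(z_i)^{-1}=e^{-(\frac12+o(1))n\log n}. \tag{4}
$$

We now turn to the number of spikes. As in [10], we start the trajectories in the chaotic region. Let $x_0$ have a fixed density of bounded variation with compact support in $(0,\infty)$, and let $y_0$ be any constant with $|y_0|\le\eta$. Write $(x_n,y_n)=\Phi^n(x_0,y_0)$ and
$$
N=\min\{n:\ x_n\le e^{-L^2}\}.
$$
At the $N$th spike the burst ends. The trajectory either leaves along the other separatrix of the saddle, or pauses for a time at least of order $L^2$, whereas ordinary interspike intervals are of order $L$.

Fix an integer $K\ge2$, as large as desired. We construct below a value $\gamma^c(\alpha)$ at which $a=1+O(\alpha^\delta)$, that is,
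$$
\alpha=\frac{e\lambda w_*}{b}\,e^{-\lambda A/b}\big(1+O(\alpha^\delta)\big).
$$
The distance from criticality is measured by
$$
\epsilon=a(\gamma)-a(\gamma^c)\sim\frac{|b'(\gamma_0)|}{\lambda A(\gamma_0)}\,L^2\,(\gamma-\gamma^c).
$$
Set
$$
\rho=2\sqrt2\,\sum_{j\ge1}p_j\sqrt{(\epsilon-d_j\eta^j)_+}\,,\qquad \epsilon_*=(\eta\log L)^2. \tag{5}
$$

**Theorem 1.** *Assume (H1) and (H2), and let $\alpha\to0$ and $\epsilon\to0$.*

*(a) If $\epsilon\le-\eta^K$, then $\mathbb P(N=\infty)\to1$.*

*(b) If $\epsilon/\epsilon_*\to+\infty$, then $\mathbb P(\rho N>t)\to e^{-t}$ for all $t\ge0$. If also $\epsilon/\eta\to\infty$, then*
$$
\mathbb EN\sim\frac{1}{2\sqrt2\,h(1)\sqrt\epsilon}.
$$

*(c) The scale $\epsilon_*$ is sharp. For every $t_0>0$ there is a sequence $\alpha\to0$ along which, with $\epsilon=t_0\epsilon_*$, we have $\liminf\mathbb P(N=\infty)>0$.*

**Theorem 2.** *Let $t_0>0$, $2\le r\le K$ and $\epsilon=t_0\eta^r$, with $\eta$ evaluated at $\gamma^c$. There is a set $\mathcal E\subset\mathbb R$ of finite Lebesgue measure such that $\mathbb P(\rho N>t)\to e^{-t}$ for all $t\ge 0$ as $L\to\infty$ outside $\mathcal E$.*

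In particular, let $n<r<n+1$. Then $\sqrt\epsilon\,N$ converges to an exponential variable with mean $(2\sqrt2\sum_{j>n}p_j)^{-1}$. By (4), this mean is $e^{(1/2+o(1))n\log n}$. Since $K$ is arbitrary, no bound $N=O(\epsilon^{-1/2})$ holds uniformly in $\alpha$, even outside the exceptional sets.

The proofs start with the geometry of the folds of $\Phi$. By (2), until the burst ends a trajectory satisfies $x\le2L^2$ and $|y|\le\eta L^C$. Consider a graph $y=\chi(x)$ with $C^3$ norm at most $\eta L^C$, over a region bounded away from $x=1$. For small $x$, derivatives are taken in $\log x$. Its image is a graph $\tilde\chi$ of the same kind, and the mean value theorem in $y$ gives
$$
y_1-\tilde\chi(x_1)=\beta(x,y)\,\big(y-\chi(x)\big),\qquad \beta=\eta\,\frac{\nu x^\nu}{x-1}\big(1+O(\alpha^\delta)\big),\qquad\|\beta\|_{C^2}\le\eta L^C. \tag{6}
$$

Let $q=1/e$ be the fixed point of $F$, let $\hat q>2$ be its other preimage, and put $Y=[q,\hat q]$. Fix $M=10K$. A word $\omega\in\{+,-\}^M$ records on which side of $1$ the previous $M$ iterates lie, the most recent first. The corresponding inverse branches of $F,\dots,F^M$ send $Y$ into a compact subset of $(0,\infty)\setminus\{1\}$. Iterating the line $y=0$ along them, we obtain graphs $\psi_\omega=O(\eta)$ over a neighborhood of $Y$. By (6), a point over $Y$ with past $\omega$ lies within $O(\eta^M)$ of $\psi_\omega$.

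On $\psi_\omega$, the function $x_1$ is uniformly convex. Let $c_\omega$ be its point of minimum and $v_\omega$ its minimum value. The subscript $+$ will denote the word consisting of pluses. We have $v_+=1-a+O(\alpha^\delta)$ and $\partial_av_+=-1+O(\alpha^\delta)$. *Define $\gamma^c$ by $v_+=0$.* Then $v_+\sim-\epsilon$.

Suppose that the first minus in $\omega$ is in position $j$. Near $z_{j-1}$, the curves leading to $\psi_+$ and $\psi_\omega$ have heights asymptotic to $\eta z_j^\nu$ and $\eta\bar z_j^\nu$. Applying (6) $j-1$ times gives
$$
v_\omega-v_+=d_j\eta^j\big(1+O(|\epsilon|+\alpha^\delta)\big). \tag{7}
$$

*Proof of Theorem 1(a).* A burst can end only from a point with $x=1+o(1)$. By (7), all $v_\omega$ exceed $\eta^K/2$, so the burst cannot end from a point that has $M$ predecessors. For fixed $n$, we have $x_n\to F^n(x_0)$ for almost every $x_0$. Hence the probability of ending during the first $M$ steps tends to zero. ∎

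From now on $\epsilon>0$. The map $\Phi$ has a saddle near $(q,0)$. Its local stable manifold, and the preimage of that manifold near $\hat q$, bound a region $\mathbf Y$ whose sides converge to $x=q$ and $x=\hat q$. A point of $\mathbf Y$ is mapped to the left of $\mathbf Y$. Unless the burst ends, it then jumps to the right and descends monotonically to $\mathbf Y$. Its return time $k$ is thus at least $2$.

Write $s=\log x_1$, and let $x_k=E(s,y_1)$ be the abscissa of the return point. Then
$$
k\le C+|s|,\qquad |s|\le Ck\log(2+|s|),\qquad J:=|E_s|^{-1}\asymp\log(2+|s|),\qquad\|E\|_{C^3}\le Ck^C. \tag{8}
$$
To see this, note that $x_2=|s|+O(1)$ and $|\partial_sx_2|\asymp1$. Each later step subtracts $D(x_i)+O(\alpha^\delta)\ge1$, where $D(x)=a+\log x$. This gives the first two bounds. The step multiplies the derivative by $1-1/x_i+O(\alpha^\delta)$. Except possibly at the last step,
$$
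\frac{D(x_{i+1})}{D(x_i)}=1-\frac1{x_i}+O\Big(\frac{D(x_i)}{x_i^2}+\alpha^\delta\Big).
$$
The errors have bounded sum, so the product telescopes and gives the estimate of $J$. Finally, during the descent the differential of $\Phi$ has norm at most $1+O(\alpha^\delta)$ for the norm $|dx|+|dy|$, and the higher derivatives are bounded. The chain rule gives the last bound in (8), and the same bound for all intermediate iterates.

A *piece* is a graph in $\mathbf Y$ with $C^2$ norm $O(\eta)$. We continue a short piece across $\mathbf Y$ by Taylor polynomials, and give the added part zero probability. On a piece, $x_1$ is uniformly convex. Its point of minimum is $c=c_++O(\eta)$, and its minimum value is $v=v_++O(\eta)$. Put
$$
u=x-c,\qquad\bar v=\max(v,0),\qquad\Delta=\bar v\log(2+|\log\bar v|)\le C\eta\log L,
$$
with $\Delta=0$ if $\bar v=0$. The *window* is the set where $x_1\le e^{-L^2}$. A *branch* $B$ is a maximal interval on one side of $c$ with constant return time $k$. Let $G$ be the reciprocal of the absolute derivative of $x\mapsto x_k$ in the coordinate $\theta$. The symbol $\operatorname{Var}$ denotes total variation on the line.

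**Lemma 2.** *Let $u_1\ge\max(\Delta,\alpha^C)$. Remove from a piece the window and the set $|u|<u_1$. Each remaining branch is mapped onto a piece, whose $C^2$ norm is at most $C_0\eta$ with $C_0$ independent of the original piece. Moreover, $|B|\le Ce^{-k/2}$ and*
$$
\sum_{B:\,k>k_0}\operatorname{Var}(G1_B)\le Ce^{-k_0/3}+C\Delta/u_1. \tag{9}
$$

*Proof.* By (8), $0<x_1\le Ce^{-k}$ on $B$. Uniform convexity gives the bound on $|B|$. Since $x_1\le C(\bar v+u^2)$, we have $|s'|\asymp|u|/x_1\ge1/C$. Also $y_1',y_1''=O(\eta)$ and $s''=x_1''/x_1-s'^2$. By (8),
$$
|x_k'|\asymp\frac{|u|}{Jx_1},\qquad x_k''=E_s\frac{x_1''}{x_1}+O\big(k^C(1+s'^2)\big). \tag{10}
$$
Consequently,
$$
G\asymp Jx_1/|u|,\qquad |G'|\le Ck^C+CJx_1/u^2 .
$$
Where $u^2\ge\bar v$, we have $x_1\le Cu^2$. There $G\le Cke^{-k/2}$ and $|G'|\le Ck^C$. Where $u^2<\bar v$, we have $x_1\asymp\bar v$, so this region meets a bounded number of branches. On each of them, $G\le C\Delta/u_1$ and $\int|G'|\le Ck^Ce^{-k/2}+C\Delta/u_1$. There are at most two branches for each $k$, and (9) follows.

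Let $\chi_k$ be the image of the line $y=0$ under the last $k-1$ steps. The last step starts in a fixed compact set, so $\|\chi_k\|_{C^2}\le C\eta$. By (6),
$$
y_k-\chi_k(x_k)=y_1\prod_{i=1}^{k-1}\beta(x_i,y_i). \tag{11}
$$
Regard (11) as a function of $x_k$. Where $u^2\ge\bar v$, its $C^2$ norm is at most $(\eta L^C)^k$, by (8) and (10). Where $u^2<\bar v$, the norm is at most $\alpha^{-C}(\eta L^C)^k$, and there $k\ge L/(C\log L)$. In both cases the norm is $o(\eta)$. ∎

The last paragraph also applies to every intermediate image lying over a fixed compact subset of $(0,\infty)$. We may therefore use (6) in $C^2$ during the last $M$ steps. After $M$ returns, every piece is $O(\eta^M)$-close in $C^2$ to the curve $\psi_\omega$ determined by its past. We preserve this closeness when continuing a short piece.

The computation leading to (9) applies to $F$ itself, with $v=0$. Let $\hat F$ be the first return map of $F$ to $Y$. Its branches are onto, and $G\le1/e$ by (3). Rychlik's theorem applies to $\hat F$, and its invariant density is $h/\mu(Y)$.

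We next follow the probability distribution from one return to the next. A *stopping rule* removes from each piece a set that contains the window and lies in an interval shrinking to $x=1$. Trajectories in this set are stopped. The rest is cut into branches, each mapped onto a piece by an iterate $\Phi^k$. We allow a branch to be followed through several visits to $\mathbf Y$, which then count as one return. For fixed $k_0$ and small $\alpha$, however, the branches with $k\le k_0$ must be those of the first return map. We require that
$$
\lim_{k_0\to\infty}\ \limsup_{\alpha\to0}\ \sup_{\text{pieces}}\ \sum_{B:\,k>k_0}\big(\operatorname{Var}(G1_B)+k|B|\big)=0. \tag{12}
$$

Let $\mathcal N$ be the index of the return at which a trajectory is stopped, let $N^*$ be the corresponding number of spikes, and let $m_n=\mathbb P(\mathcal N\ge n)$. Let $z_\omega$ be the preimage of $1$ under $F^M$ with itinerary $\omega$, and put $p_\omega=h(z_\omega)/|(F^M)'(z_\omega)|$.

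**Lemma 3.** *For any stopping rule satisfying (12), the following hold for small $\alpha$.*

*(i) The density of $x$ at the $n$th return is at most $Cm_n$.*

*(ii) Given $\varsigma>0$, there is $\ell$ with the following property. For all $n\ge\ell$, the part of this density coming from the past $\omega$ is within $\varsigma m_n$ of $m_np_\omega/\mu(Y)$, almost everywhere on any interval shrinking to $1$.*

*(iii) If $\mathbb E\mathcal N<\infty$, then for every bounded continuous $\phi$,*
$$
\mathbb E\,\Big|\sum_{i<N^*}\phi(x_i)-\frac{\mathcal N}{\mu(Y)}\int\phi\,d\mu\Big|=o(\mathbb E\mathcal N).
$$

*Proof.* (i) We use the Lasota–Yorke argument [8] on each piece. Let $\mathcal V_n$ be the sum of $\operatorname{Var}\varphi$ over the pieces at the $n$th return, where $\varphi$ is the density on a piece in the coordinate $\theta$. The initial ensemble reaches $\mathbf Y$ in a bounded number of steps, staying away from $0$ and $1$ until it does. Hence $\mathcal V_0\le C$.

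The branches with $k\le k_0$ converge in $C^2$ to those of $\hat F$. For them,
$$
\operatorname{Var}(\varphi G1_B)\le(2/e+o(1))\operatorname{var}_B\varphi+C(k_0)\int_B\varphi ,
$$
where $\operatorname{var}_B$ is the variation inside $B$. For the other branches we use
$$
\operatorname{Var}(\varphi G1_B)\le\operatorname{Var}\varphi\,\operatorname{Var}(G1_B).
$$
Since $2/e<4/5$, choosing $k_0$ by (12) gives
$$
\mathcal V_{n+1}\le\tfrac45\mathcal V_n+Cm_n,\qquad m_{n+1}\ge m_n-o(1)\mathcal V_n .
$$
By induction, $\mathcal V_n\le Cm_n$ for all $n$. This proves (i), and shows that $m_{n+1}/m_n\to1$ uniformly in $n$.

(ii) Fix $\ell>M$, and express the density at return $n$ through the densities at return $n-\ell$. Itineraries containing a branch with $k>k_0$ contribute at most $C\ell m_n$ times the supremum of the sums in (12). This is arbitrarily small for large $k_0$.

The finitely many remaining inverse branches converge in $C^1$ to those of $\hat F^\ell$, uniformly over the pieces. Their values near $x=1$ lie in disjoint intervals, and their weights are at most $e^{-\ell}+o(1)$. Replacing them by their limits therefore changes the density by at most $(Ce^{-\ell}+o(1))\mathcal V_{n-\ell}$.

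We are left with the transfer operator of $\hat F$, applied to the sum of the densities. After $\ell-M$ iterations the result is within $C\vartheta^\ell m_n$ of $m_{n-\ell}h/\mu(Y)$, with $\vartheta<1$. The last $M$ returns determine $\omega$. By the invariance of $\mu$, their part with past $\omega$ takes $h$ to a continuous function whose value at $1$ is $p_\omega$. Take $\ell$ large, then $k_0$ large, and then $\alpha$ small.

(iii) Divide the returns into blocks of length $\ell$. Let $\hat\phi$ be the sum of $\phi$ over one excursion of $F$ from $Y$. Its mean for $\hat F$ is $\bar\phi=\int\phi\,d\mu/\mu(Y)$. Condition on survival to the start of a block.

By (i) and (12), the return times in the block are uniformly integrable, and the probability of stopping in it is $o(1)$. On itineraries with bounded return times, the orbit converges to an orbit of $F$. The expected absolute discrepancy over the block is therefore at most
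$$
C\,\Big\|\sum_{n<\ell}\hat\phi\circ\hat F^n-\ell\bar\phi\Big\|_{L^1(Y)}+o(1).
$$
By the ergodic theorem, the norm is $o(\ell)$ as $\ell\to\infty$. Sum over the blocks, using $\sum_im_{i\ell}\le1+\mathbb E\mathcal N/\ell$ and $\mathbb E\mathcal N\to\infty$. ∎

*Proof of Theorem 1(b).* Choose $Q\to\infty$ so slowly that $u_0=Q\eta\log L=o(\sqrt\epsilon)$. Stop the trajectories in the window and in the interval $|x-c_+|\le u_0$. Lemma 2 gives (12).

On a piece with past $\omega$, the window agrees with an interval of length $2\sqrt{2(-v_\omega)_+}$ centered at $c_\omega$, up to intervals of length $o(\sqrt\epsilon)$ that do not depend on the piece. The $p_\omega$ with first minus in position $j$ sum to $p_j$. Thus (7), dominated convergence for the terms with $j>M$, and $\eta^M=o(\epsilon)$ give
$$
\sum_\omega p_\omega\,2\sqrt{2(-v_\omega)_+}=\rho+o(\sqrt\epsilon),\qquad\rho\asymp\sqrt\epsilon .
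$$
By Lemma 3(ii), the conditional probability of stopping at return $n\ge\ell$ is $(1+O(\varsigma))\rho/\mu(Y)$. The probability of stopping earlier is $o(1)$. Since $\varsigma$ is arbitrary, $\rho\mathcal N/\mu(Y)$ converges in distribution to a standard exponential variable, and its mean tends to $1$. Lemma 3(iii) with $\phi=1$ gives the same conclusions for $\rho N^*$.

The probability of being stopped outside the window is at most $Cu_0\sum_nm_n=o(1)$. Otherwise $N=N^*+1$, which proves the limit law. If $\epsilon/\eta\to\infty$, the interval $|x-c_+|\le u_0$ lies in the window of every piece. Then $N=N^*+1$ always, and $\rho\sim2\sqrt2\,h(1)\sqrt\epsilon$. This gives the mean. ∎

*Proof of Theorem 1(c).* Take $\omega=(-,+,\dots,+)$, so that $v_\omega\sim d_1\eta$. As $L$ increases, $\log v_\omega$ tends continuously to $-\infty$. The first return of the point $(c_\omega,\psi_\omega(c_\omega))$ therefore crosses $\mathbf Y$ infinitely often. There is a point $x^*\in(1,\hat q)$ with $F(x^*)=\bar z_1$, and hence $F^2(x^*)=1$. By the intermediate value theorem, for a sequence $L\to\infty$ the return lands near $x^*$ and two more iterates have abscissa exactly $c_\omega$. The past of the resulting point is again $\omega$.

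For a small fixed $\varsigma$, consider the box
$$
\mathcal B=\{|x-c_\omega|\le\varsigma\eta\log L,\ \ |y-\psi_\omega(x)|\le\eta^{M-1}\}.
$$
With $u=x-c_\omega$, (8) gives on $\mathcal B$
$$
|x_{k+2}-c_\omega|\le\frac{Cu^2}{\eta\log L}+\eta L^C|u|+\eta^{M-3}\le\varsigma\eta\log L .
$$
The image lies within $O(\eta^M)$ of $\psi_\omega$. Thus $\Phi^{k+2}(\mathcal B)\subset\mathcal B$, and trajectories in $\mathcal B$ spike forever.

Use the stopping rule of part (b), with any $Q\to\infty$ such that $Q\le L$. At each return, the conditional probability of stopping is at most $CQ\eta\log L$. By Lemma 3(ii), after a bounded number of returns the conditional probability of landing in $\mathcal B$ is at least $C^{-1}\eta\log L$. Hence $\mathbb P(N=\infty)\ge1/(CQ)$. If $\mathbb P(N=\infty)$ tended to zero along a subsequence, the choice $Q=\min\{L,\mathbb P(N=\infty)^{-1/2}\}$ would contradict this bound. ∎

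Below the scale $\epsilon_*$, a typical trajectory passes very close to the folds that lie outside the window, and loses expansion there. We recover the expansion by following the orbits of these folds, as in the binding argument of Benedicks and Carleson [1]. Only finitely many folds have to be controlled.

*Proof of Theorem 2.* During the first $M$ returns, stop trajectories in the window and in $|x-c_+|\le\eta L\log L$. This has probability $o(1)$. Afterwards, each piece is close to some $\psi_\omega$. Put
$$
u_\omega=\eta^{-1/4}\max(v_\omega,\epsilon).
$$
On $|x-c_\omega|\ge u_\omega$ we remove the window and use Lemma 2, in which $\Delta/u_1=o(1)$. If $\omega$ has no minus in a position $j<r$, then $u_\omega=o(\sqrt\epsilon)$, and we stop all trajectories in $|x-c_\omega|<u_\omega$. It remains to treat this interval for the words with $v=v_\omega\sim d_j\eta^j$, $j<r$.

*Step 1: the critical orbit.* On $\psi_\omega$, for $|x-c_\omega|\le u_\omega$, we have $s=\log v+O(\eta^{1/2})$ and $|s'|\le C\eta^{-1/4}$. Let $k$ be the return time of $c_\omega$. The second formula in (10) holds here too, and gives
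$$
|x_k''|\asymp\frac1{v\log L}. \tag{13}
$$
Since $x_k'(c_\omega)=O(\eta L^C)$, the function $x_k$ has a critical point $\tilde c=c_\omega+O(v\eta L^C)$. Let $\mathbf z_0$ be the point of $\chi_k$ with abscissa $x_k(\tilde c)$. Let $\mathbf z_n$ be its successive first returns, and let $X_n$ be their abscissae.

Call $L$ *good* if, for each of these words and all $n\le\lfloor L\rfloor^2$, the distance from $X_n$ to $\{q,1,\hat q\}$ is at least $\lfloor L\rfloor^{-5}$. Let $\mathcal E$ be the set of the other values of $L$.

*Step 2: recovery of expansion for good $L$.* Within distance $\eta^{1/4}$ of $\mathbf z_n$, $n<\lfloor L\rfloor^2$, the first return map is a single iterate of $\Phi$, of order $O(\log L)$. Its first two derivatives are $O(L^C)$. It maps pieces to pieces and expands them by a factor at least $2$ in $\theta$, because it is $O(\alpha^\delta)$-close in $C^1$ to a branch of $\hat F$.

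On a piece with past $\omega$, stop the trajectories in $|x-\tilde c|\le\epsilon$. Cut the rest of $|x-c_\omega|<u_\omega$ into $O(L)$ intervals $I$, each of length comparable to its distance from $\tilde c$. The function $x_k$ on this piece differs from that on $\psi_\omega$ by $O(\eta^{M-4K})$ in $C^2$, which is negligible compared with $\epsilon^2$. By (13), on $I$,
$$
|x_k'|\asymp\frac{|I|}{v\log L}\in[\epsilon,\,C\eta^{-1/4}],\qquad\operatorname{var}_I\log|x_k'|\le C .
$$
By (11), the image $I_0$ of $I$ is a piece within $\exp(-L^2/(C\log L))$ of $\chi_k$. Its distance from $\mathbf z_0$ is $O(|I_0|)$.

Apply first returns until the derivative of the whole composition, at the midpoint of $I$, first exceeds $\eta^{-1/3}$. This takes $O(L)$ returns. Consider the arc of $\chi_k$ from $\mathbf z_0$ to the far end of $I_0$. By induction, the lengths of its images grow geometrically and remain below $u_\omega\eta^{-1/3}L^C\le\eta^{1/3}$. The distance from $I_0$ to this arc is amplified by at most $L^{CL}$, so it stays negligible. All the images thus remain within $\eta^{1/4}$ of the points $\mathbf z_n$, and they add $o(1)$ to the distortion.

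We declare $I$ to be one branch. It has $\operatorname{Var}(G1_I)\le C\eta^{1/3}$ and time $O(L^2)$. The total contribution of these branches to (12) is $O(L\eta^{1/3}+L^2u_\omega)=o(1)$. After the first $M$ returns, the stopping sets differ from the windows by intervals of length $o(\sqrt\epsilon)$. The proof of the limit law in Theorem 1(b) now applies.

*Step 3: the measure of $\mathcal E$.* Along the parameter curve, $da/dL=O(\alpha^\delta)$ and $dv_+/dL=O(\epsilon)$. The relative error in (7) has derivative $O(\alpha^\delta)$ in $L$, since (7) comes from (2) by finitely many uses of (6) and of the implicit function theorem. Hence
$$
d\log v/dL=-j(\nu-1)+o(1).
$$
Because $\tilde c$ is a critical point, its motion does not contribute to $dX_0/dL$. Therefore
$$
\frac{dX_0}{dL}=E_s\,\frac{d\log v}{dL}+O(\alpha^\delta),\qquad\Big|\frac{dX_0}{dL}\Big|\asymp\frac1{\log L}.
$$
The ordinate of $\mathbf z_0$ has derivative $O(\alpha^\delta)$. On an interval between consecutive integers, $k$ takes a bounded number of values, each on a subinterval. Fix one such subinterval.

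As long as $X_0,\dots,X_n$ avoid the forbidden set, (2) gives inductively
$$
X_{n+1}=\hat F(X_n)+O(\alpha^\delta),\qquad\frac{dX_{n+1}}{dL}=\hat F'(X_n)\frac{dX_n}{dL}\big(1+O(\alpha^\delta)\big).
$$
Here we use the branch of $\hat F$ with the same side and return time, slightly extended if necessary. The induction closes because the derivative of the new ordinate is $O(\eta L^C)\,|dX_{n+1}/dL|$.

In particular, the parameters with a given itinerary form an interval on which $X_n$ is monotone. Take the orbit of $\hat F$ with this itinerary that ends at the point of $Y$ nearest to $X_n$. By backward contraction, it is $O(\alpha^\delta)$-close to $X_0,\dots,X_n$. So $|dX_n/dL|$ is at least $1/(C\log L)$ times the absolute derivative of $\hat F^n$ along that orbit.

Sum over the itineraries, and use that $\mathcal P^n1$ is bounded for $\hat F$. The image of Lebesgue measure under $X_n$ then has density $O(\log L)$. The parameters that first fail at step $n$ have measure $O(L^{-5}\log L)$. Thus $\mathcal E$ meets each unit interval in measure $O(L^{-3}\log L)$, which is summable. ∎

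We next consider the interspike intervals $T_n=T(x_n,y_n)$, $0\le n<N$.

**Theorem 3.** *Under the conditions of Theorem 1(b) or Theorem 2, the empirical distribution of $\lambda(T_n-A/b)$ within a burst converges weakly, in probability, to the law of $-1-\log x$ under $\mu$. Every finite burst satisfies*
$$
\frac1N\sum_{n<N}T_n=\frac Ab-\frac{x_0+o(1)}{\lambda N}+O(\alpha^\delta). \tag{14}
$$
*If $\epsilon/\eta\to\infty$, the mean interval $T_\gamma=\mathbb E\sum_{n<N}T_n/\mathbb EN$ is*
$$
T_\gamma=\frac{A(\gamma^c)}{b(\gamma^c)}-\frac{2\sqrt2\,h(1)\,\mathbb Ex_0}{\lambda}\sqrt\epsilon\,\big(1+o(1)\big)+O(\alpha^\delta).
$$

*Proof.* By (2), $\lambda(T_n-A/b)=-1-\log x_n+o(1)$ uniformly. Apply Lemma 3(iii) to bounded Lipschitz functions of $-1-\log x$, and use the limit law for $N$. This gives the first assertion.

Equation (2) also gives
$$
x_{n+1}-x_n=\lambda(T_n-A/b)+O(\alpha^\delta).
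$$
Summing over the burst and using $x_N=o(1)$ proves (14). For the last formula, multiply (14) by $N$ and take expectations. Then use Theorem 1(b) and the fact that $A/b$ differs from its value at $\gamma^c$ by $O(\epsilon)$. ∎

The square root term in the mean interval found in [10] is thus a boundary term, and its coefficient depends on where the trajectories start. The shape of the interspike interval distribution depends neither on the initial ensemble nor on the model.

These results describe the transition called Type II in [10] on three scales. For $\eta\ll\epsilon\ll1$, all folds of the return map lie in the window, and the one-dimensional law holds with the universal constant $2\sqrt2\,h(1)$. As $\epsilon$ decreases through the values $d_j\eta^j$, the folds leave the window one group at a time, and each group removes a term from (5). This is the mechanism modelled in [6], here derived from the differential equations with explicit positions and weights. At the scale $\epsilon_*$, a fold outside the window can trap a positive fraction of the trajectories. From there on, some values of $\alpha$ must be excluded.

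All the statements are asymptotic as $\alpha\to0$. They count the irregular part of a burst, and omit the regular spikes that bring a trajectory to the homoclinic region. We have not verified (H1) and (H2) for a particular conductance-based model. Nor do we decide whether the change of slope seen numerically in [10] is the one in (5) at $\epsilon=d_1\eta$. The limit $\epsilon\to0$ at fixed $\alpha$, where the exponents of [4] may appear, remains open.
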